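\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,total={6.6in,9.8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\fvs}{fvs}

\title{Large acyclic sets in oriented planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neumann-Lara's dicoloring conjecture would answer the following question of Albertson: \emph{Does every oriented planar graph have an acyclic set containing half of its vertices?} We show that every oriented planar graph on $n\geq 3$ vertices has an acyclic set of size at least $(6n+6)/13$. This improves Dreyer's bound of $(4n+6)/9$. We deduce it from an inequality for planar digraphs with digons, which is attained by infinitely many digraphs. We also disprove, for every $k\geq 3$, a conjecture of Cambie, Dross, Knauer, La, and Valicov on partitions of $k$-connected graphs of treewidth $k$.
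\end{abstract}

\section{Introduction}

A set of vertices of a digraph is \emph{acyclic} if it induces no directed cycle. The central open problem on acyclic sets in planar digraphs is the following.

\begin{conjecture}[Neumann-Lara, 1985~\cite{NL85}]\label{conj:NL}
The vertex set of every oriented planar graph is the union of two acyclic sets.
\end{conjecture}

Cambie, Dross, Knauer, La, and Valicov~\cite{CDKLV} studied the Eulerian case, where the problem meets Barnette's conjecture. A proof of Barnette's conjecture has since been given~\cite{OAI,Li26}, and it covers all orientations of Eulerian triangulations. Beyond triangulations, however, the Eulerian assumption does not help.

\begin{observation}\label{obs:euler}
If Conjecture~\ref{conj:NL} holds for Eulerian oriented planar graphs, then it holds in general.
\end{observation}

We therefore consider arbitrary oriented planar graphs. For these, even the existence of the larger of the two sets is unknown.

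\begin{question}[Albertson, see~\cite{KVW17}]\label{q:Alb}
Does every oriented planar graph on $n$ vertices have an acyclic set of size at least $n/2$?
\end{question}

The complement of an acyclic set is a \emph{feedback vertex set}, and $\fvs(G)$ denotes the minimum size of such a set in $G$.

\subsubsection*{Related work}
Conjecture~\ref{conj:NL} holds when there is no directed triangle~\cite{LM17} and when $n\leq 26$~\cite{KV19}. Knauer, Valicov, and Wenger~\cite{KVW17} constructed oriented planar graphs with $\fvs=(n-1)/2$, so the constant in Question~\ref{q:Alb} cannot be raised. Bounds for graphs without short directed cycles can be found in~\cite{DPV26,Dre26}.

For a long time the best general lower bound was $2n/5$. It comes from Borodin's acyclic $5$-coloring theorem~\cite{Bor79} and ignores the orientation. No such argument can reach $n/2$, because the Albertson--Berman conjecture on induced forests is false~\cite{Jung26,Mak26,CGJ26}. Using the orientation, Dreyer~\cite{Dre26} recently proved that an oriented planar graph with $n$ vertices and $m$ arcs satisfies $\fvs\leq(2n+m)/9$. This gives an acyclic set of size at least $(4n+6)/9$, the best bound we are aware of.

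\subsubsection*{Our results}
We do not settle Conjecture~\ref{conj:NL} or Question~\ref{q:Alb}. Our main result reduces the gap to the conjectured proportion $1/2$ from $1/18$ to $1/26$.

\begin{theorem}\label{thm:main}
Every oriented planar graph on $n\geq 3$ vertices has an acyclic set of size at least $(6n+6)/13$.
\end{theorem}

Since $m\leq 3n-6$, this follows from the case $\delta=0$ of the next statement. In Section~\ref{sec:tight} we show that equality holds for infinitely many digraphs.

\begin{theorem}\label{thm:digon}
Let $G$ be a planar digraph with $n$ vertices, $m$ pairs of adjacent vertices, and $\delta$ digons. Then
\[
\fvs(G)\leq \frac{4n+m+4\delta}{13}.
\]
\end{theorem}

As in~\cite{Dre26}, we study a minimal counterexample to a linear inequality. The reductions (P) and (T) below, and the one in Lemma~\ref{lem:two}(b), appear there. Bypassing a vertex of in-degree one is a classical operation~\cite{LL88}. We allow it to create digons and charge for them in the inequality, much as small hyperedges are weighted in bounds on transversals~\cite{TY07}. We then show that vertices of small degree force the inequality to be strict. This surplus pays for reductions that would otherwise be too expensive.

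Our second result concerns the conjecture that closes~\cite{CDKLV}. It states that every $k$-connected graph of treewidth at most $k$ has an independent set whose removal leaves a $(k-1)$-connected graph of treewidth at most $k-1$. The cases $k\leq 2$ are established in~\cite{CDKLV}. All other cases fail.

\begin{theorem}\label{thm:tw}
For every $k\geq 3$ there is a $k$-connected graph $G$ of treewidth $k$ with the following property. For every independent set $\mathcal I$, the graph $G-\mathcal I$ has treewidth $k$ or has a vertex of degree at most $k-2$.
\end{theorem}

\subsection*{Definitions and notation}
Digraphs have no loops and no two arcs with the same tail and the same head. A \emph{digon} is a pair of opposite arcs, and a digraph without digons is \emph{oriented}. We write $u\to v$ for an arc. The words edge, neighbor, degree, connected, and planar refer to the underlying simple graph, so a digon is one edge. A \emph{$k$-vertex} is a vertex of degree $k$. We write $\delta(v)$ for the number of digons containing $v$. For two vertices $a,b$, let $s(a,b)$ be the number of edges meeting $\{a,b\}$. Thus $s(a,b)=\deg a+\deg b-1$ if $a$ and $b$ are adjacent, and $s(a,b)=\deg a+\deg b$ otherwise.

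The \emph{slack} of a digraph $H$ with $n$ vertices, $m$ edges, and $\delta$ digons is the integer
\[
\sigma(H)=4n+m+4\delta-13\fvs(H).
\]
It does not change when all arcs are reversed, and we use this symmetry freely. An operation turning $H$ into $H'$ \emph{gains} $g$ if $\sigma(H)\geq\sigma(H')+g$. Gains may be negative, and they add up along a sequence of operations.

A vertex is \emph{thin} if it lies in no digon and has in-degree at most one or out-degree at most one. In particular, a vertex of degree at most $3$ that lies in no digon is thin. If a thin vertex has a unique in-neighbor or a unique out-neighbor, we call that neighbor a \emph{partner}. To \emph{bypass} a thin vertex, we remove it and add all missing arcs from its in-neighbors to its out-neighbors.

\begin{observation}\label{obs:red}
Each of the following operations turns a planar digraph $H$ into a planar digraph with fewer vertices.
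\begin{itemize}
\item[(D)] Deleting a vertex $v$ gains $\deg v+4\delta(v)-9$.
\item[(B)] Bypassing a source or a sink $v$ gains $4+\deg v$. Bypassing any other thin vertex $v$ gains $5-3t$, where $t$ is the number of directed triangles through $v$. If $H$ is oriented and $v$ lies in no directed triangle, then the result is oriented.
\item[(P)] Removing a thin vertex $v$ together with a partner $p$ gains $\deg v+\deg p+4\delta(p)-6$.
\item[(T)] Suppose that $H$ is oriented and that $v$ has exactly two in-neighbors $a,b$, or exactly two out-neighbors $a,b$. Then removing $v,a,b$ gains $\deg v+s(a,b)-16$.
\end{itemize}
\end{observation}

In particular, bypassing a thin vertex gains $4$ if the vertex lies in no directed triangle, and gains $2$ if it lies in at most one. The latter applies to every thin vertex of degree at most $2$.

\section{Proofs of Observations}

\begin{proof}[Proof of Observation~\ref{obs:euler}]
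It suffices to treat a connected oriented planar graph $G$. For each arc $u\to v$, add a new vertex $x$ with $v\to x\to u$, drawn next to that arc. The result is oriented, planar, and Eulerian. A partition of it into two acyclic sets restricts to one of $G$.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:red}]
In each case the new underlying graph is a minor of the old one. Deleting a vertex lowers $\fvs$ by at most one, which gives (D). Removing a source or a sink does not change $\fvs$, which gives the first part of (B).

For the second part, let $p$ be the unique in-neighbor of $v$. A directed cycle through $v$ has length at least $3$, and omitting $v$ turns it into a directed cycle of the new digraph. Hence $\fvs$ does not decrease. Removing $v$ lowers $4n+m+4\delta$ by $4+\deg v$. For each of the $\deg v-1$ out-neighbors $q$ of $v$, adding $p\to q$ raises this quantity by at most $4$ if $q\to p$, and by at most $1$ otherwise. The total decrease is at least $5-3t$, and no digon is created when $t=0$.

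For (P) and (T), first delete $p$, respectively $a$ and $b$. Then bypass $v$, which has become a source or a sink.
\end{proof}

\section{Proof of Theorem~\ref{thm:digon}}

Suppose that the theorem is false, and let $G$ be a planar digraph with $\sigma(G)\leq-1$ and as few vertices as possible. Call a planar digraph \emph{small} if it has fewer vertices than $G$. Small digraphs have nonnegative slack. Hence no nonempty sequence of operations applied to $G$ gains $0$ or more.

We first derive a contradiction from the following proposition, and prove the proposition afterwards.

\begin{proposition}\label{prop}
The following statements hold.
\begin{enumerate}[(i)]
\item $G$ is oriented and has minimum degree at least $5$ (Lemmas~\ref{lem:digon} and~\ref{lem:four}).
\item The $5$-vertices of $G$ can be partitioned into pairs $\{a,v\}$ as follows. There is a $6$-vertex $b$ such that the out-neighbors of $a$ are $v,b$ and the in-neighbors of $v$ are $a,b$. Each of the three arcs on $\{a,b,v\}$ lies in a directed triangle, and every common neighbor of $a$ and $v$ has degree at least $6$ (Lemma~\ref{lem:five}).
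\item If a small oriented graph $H$ has a $4$-vertex incident with an arc that lies in no directed triangle, then $\sigma(H)\geq 1$ (Lemma~\ref{lem:one}).
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:digon}]
Embed the underlying graph of $G$ in the sphere. By Euler's formula and (i) there is a $5$-vertex, so by (ii) there is a triangle. Among the open discs that are bounded by a triangle and contain a vertex, choose one containing the fewest vertices. Let $\Delta$ be its boundary and let $U$ be the set of vertices in it. Every triangle other than $\Delta$ with all its vertices in $U\cup V(\Delta)$ bounds a face inside this disc. In particular, this holds for every triangle meeting $U$.

By (i) we have $|U|\geq 3$. So at most $3|U|-6$ edges have both ends in $U$. Since $U\cup V(\Delta)$ spans at most $3|U|+3$ edges, at most $3|U|$ edges meet $U$. Adding these bounds gives
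\[
\sum_{u\in U}\deg u\leq 6|U|-6 .
\]
Thus $U$ contains at least six $5$-vertices. At most three of them are paired with a vertex of $\Delta$, so $U$ contains two of the pairs in (ii).

Let $\{a,v\}\subseteq U$ be such a pair, and let $b$ be as in (ii). There are vertices $c,d,w$ with
\[
v\to c\to a,\qquad v\to d\to b,\qquad b\to w\to a .
\]
The triangles $avb$, $avc$, $vbd$, and $abw$ bound faces. Hence $b$ and $c$ are the only common neighbors of $a$ and $v$. They are not adjacent, since otherwise the faces $avb$, $avc$, $vbc$ would give $\deg v=3$. In particular, $c\notin\{d,w\}$. Let $e$ be the third out-neighbor of $v$ and let $e'$ be the third in-neighbor of $a$. The vertices $d,e,w,e'$ are distinct. Up to reversal, the cyclic order of the neighbors is $c,a,b,d,e$ around $v$, and $c,v,b,w,e'$ around $a$.

Delete $b$ and $c$, which gains $-6$. Now $a$ has the single out-neighbor $v$ and lies in no directed triangle, so bypassing it gains $5$. In the resulting oriented graph, $v$ has in-neighbors $w,e'$ and out-neighbors $d,e$. The total gain is $-1$, so by (iii) all four arcs at $v$ lie in directed triangles. It follows that $G$ has a perfect matching between $\{d,e\}$ and $\{w,e'\}$. If $de'$ is an edge, then by the cyclic orders above the cycle $avde'$ separates $\{c,e\}$ from $\{b,w\}$, and $ew$ is not an edge. Therefore $dw$ is an edge.

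The triangle $bdw$ has its vertices in $U\cup V(\Delta)$. If it bounded a face, then the faces $bdw$, $bwa$, $bav$, $bvd$ would give $\deg b=4$. Hence $\Delta=bdw$. So for two of the three edges of $\Delta$, the incident face inside the disc is a triangle whose third vertex lies in $\{a,v\}$. This cannot hold for two disjoint pairs, a contradiction.
\end{proof}

\subsection*{Structural properties of $G$}

\paragraph{Proof sketch.}
We first show that $G$ has no thin vertex and no digon. Next we give three conditions under which a small oriented graph has positive slack. Finally we apply (T) to $4$-vertices and $5$-vertices. Whenever its gain is negative, we recover the loss from one of these conditions or from a different reduction, except in the configuration of Proposition~\ref{prop}(ii).

\begin{lemma}\label{lem:digon}
$G$ has no thin vertex and no digon. Hence all its in-degrees and out-degrees are at least $2$.
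\end{lemma}

\begin{proof}
Suppose that $v$ is thin. If $v$ lies in at most one directed triangle, then (B) gains $2$. Otherwise $v$ and its partner have degree at least $3$, and (P) gains $0$. So $G$ has no thin vertex.

By (D), every vertex lies in at most one digon, and the ends of a digon have degree at most $4$. Let $yz$ be a digon with $\deg z\leq\deg y$. Deleting $y$ gains $\deg y-5$ and makes $z$ thin. If $\deg z\leq 2$, then bypassing $z$ gains a further $4$. If $\deg z\geq 3$ and $z$ lies in at most one directed triangle of $G-y$, then bypassing $z$ gains a further $2$. In both cases the total is nonnegative. Hence $\deg y=\deg z=4$, and by symmetry the other neighbors $p,q,q'$ of $z$ satisfy
\[
p\to z,\qquad z\to q\to p,\qquad z\to q'\to p .
\]

Deleting $y$ and applying (P) to $z,p$ gains $\deg_{G-y}p+4\delta(p)-4$. So $p$ lies in no digon, and its neighbors in $G-y$ are $z,q,q'$. As $p$ is not thin in $G$, we have $p\to y$. Deleting $z$ instead gains $-1$ and makes $p$ thin with partner $y$. By (B), $p$ lies in two directed triangles of $G-z$, so $y\to q$ and $y\to q'$.

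Thus $q$ and $q'$ are both adjacent to all of $y,z,p$, and none of these six edges is a digon. Since $q$ and $q'$ are not thin, they have degree at least $4$. They are not adjacent, since $G$ contains no $K_5$. Deleting $q$ and applying (P) to $p,q'$ gains
\[
\deg q+\deg q'+4\delta(q)+4\delta(q')-12 .
\]
So neither $q$ nor $q'$ lies in a digon, and we may assume $\deg q\leq 5$. Now delete $y$ and apply (P) to $z,p$, which together gain $-1$. Then $q$ has degree at most $2$ and bypassing it gains $2$, a contradiction.
\end{proof}

In the next three lemmas, degrees are taken in $H$ unless stated otherwise.

\begin{lemma}\label{lem:thin}
If a small oriented graph $H$ has a thin vertex, then $\sigma(H)\geq 2$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Let $v$ be thin. By (B) we may assume that $v$ lies in two directed triangles, on $\{v,p,q\}$ and $\{v,p,q'\}$, where $p$ is its partner. Then $\deg v+\deg p\geq 6$, and by (P) we may assume $\deg v+\deg p\leq 7$.

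If $q$ or $q'$ has degree at most $5$, then it is thin in $H-\{v,p\}$, and (P) and induction give the result. Otherwise $s(q,q')\geq 11$, so deleting $q$ and $q'$ gains $-7$. After this, one of $v,p$ has degree $1$, and bypassing it gains $5$. The other then has degree at most $1$, and bypassing it gains $4$.
\end{proof}

\begin{lemma}\label{lem:one}
If a small oriented graph $H$ has a $4$-vertex $v$ incident with an arc that lies in no directed triangle, then $\sigma(H)\geq 1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:thin} we may assume that $H$ has no thin vertex. Let $a,b$ be the in-neighbors and $c,d$ the out-neighbors of $v$. By symmetry, $a\to v$ lies in no directed triangle. If the same holds for $b\to v$, choose the names so that $b\to a$ is not an arc.

Deleting $b$ and bypassing $v$ gains $\deg b-4$ and yields an oriented graph. So we may assume that $\deg b=4$ and, by Lemma~\ref{lem:thin}, that this graph has no thin vertex. Every neighbor of $b$ other than $v$ and $a$ has smaller degree in this graph than in $H$. Hence all these neighbors have degree at least $5$ in $H$. We distinguish three cases.
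\begin{itemize}
\item The arc $b\to v$ lies in no directed triangle. The second out-neighbor $b'$ of $b$ is not $a$. Deleting $b'$ and bypassing $b$ gains $\deg b'-4\geq 1$.
\item It lies in exactly one, say $c\to b$. Deleting $c$ and bypassing $v$ gains $\deg c-4\geq 1$.
\item It lies in two. Applying (T) to $v,c,d$ gains $-3$. Then $b$ has degree $1$, and bypassing it gains $5$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:three}
Let $X\neq\emptyset$ induce a connected subgraph of $G$, and let $H=G-X$. Let $c,d$ be distinct vertices of $H$ with $\deg c\leq 2$ and $\deg d\leq 3$. Then $\sigma(H)\geq 3$, unless some component of $H$ is a directed triangle containing both $c$ and $d$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices of $H$. By (B) we may assume that $c$ lies in a directed triangle. By Lemma~\ref{lem:digon}, every vertex of degree at most $3$ in $H$ has a neighbor in $X$.

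\textbf{Case 1:} $c$ and $d$ are adjacent.
The triangle through $c$ is $cdr$ for some vertex $r$. Deleting $r$, bypassing $c$, and bypassing $d$ gains
\[
(\deg r-9)+5+(4+\deg d-2)=\deg r+\deg d-2 .
\]
This is at least $3$ unless the triangle is a component.

\textbf{Case 2:} $c$ and $d$ are not adjacent.
If $d$ lies in at most one directed triangle, then bypassing $d$ and then $c$ gains $4$. So assume that $d$ lies in two directed triangles, on $\{d,p,q\}$ and $\{d,p,q'\}$, where $p$ is its partner. Note that $c\notin\{p,q,q'\}$.

Applying (P) to $d,p$ and bypassing $c$ gains $\deg p-1$, so we may assume $\deg p=3$. Deleting $q,q'$ and bypassing $d,p,c$ gains $(s(q,q')-18)+5+4+2$, so we may assume $s(q,q')\leq 9$.

Let $H_1=H-\{d,p\}$. By (P) we have $\sigma(H)\geq\sigma(H_1)$. As $X\cup\{d,p\}$ is connected, the induction hypothesis applies to $H_1$. At most five edges of $H_1$ meet $\{q,q'\}$, so we may assume that $q$ has degree at most $3$ in $H_1$. We are done unless $c$ and $q$ lie in a component of $H_1$ that is a triangle. If $q'$ is not in this component, then $q'$ has degree at most $3$ in $H_1$, and we apply induction to $c,q'$. Otherwise $d,p,q,q'$ form a clique, and each of them has a neighbor in the connected set $X\cup\{c\}$. This is a $K_5$-minor in $G$, a contradiction.
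\end{proof}

From now on, degrees are taken in $G$ unless stated otherwise.

\begin{lemma}\label{lem:two}
Let $v$ be a vertex of $G$ with exactly two in-neighbors $a,b$.
\begin{enumerate}[(a)]
\item Both arcs entering $v$ lie in directed triangles.
\item If $a\to b$, then $b$ has in-degree at least $3$.
\end{enumerate}
Symmetrically, let $v$ have exactly two out-neighbors $c,d$. Then both arcs leaving $v$ lie in directed triangles, and if $c\to d$, then $c$ has out-degree at least $3$.
\end{lemma}

\begin{proof}
If $a\to v$ lies in no directed triangle, then deleting $b$ and bypassing $v$ gains $\deg b-4\geq 0$. This proves (a).

For (b), suppose that the in-neighbors of $b$ are $a$ and $x$. No directed cycle of $G-\{a,x\}$ contains $b$ or $v$. So removing the four vertices $a,x,b,v$ lowers $\fvs$ by at most $2$. It removes at least $4\cdot 4-6=10$ edges, and hence gains $16+10-26=0$, a contradiction.
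\end{proof}

\begin{lemma}\label{lem:four}
$G$ has no $4$-vertex.
\end{lemma}

\begin{proof}
Let $v$ be a $4$-vertex with in-neighbors $a,b$ and out-neighbors $c,d$. By Lemma~\ref{lem:two}, all four arcs at $v$ lie in directed triangles. So we can choose the names such that $c\to a$ and $d\to b$. Put
\[
s^-=s(a,b),\qquad s^+=s(c,d),\qquad H^-=G-\{v,a,b\},\qquad H^+=G-\{v,c,d\}.
\]
Each of $c,d$ loses at least two neighbors in $H^-$, and each of $a,b$ loses at least two in $H^+$. By (T),
\begin{equation}\label{eq:T}
0\leq\sigma(H^-)\leq 11-s^-\qquad\text{and}\qquad 0\leq\sigma(H^+)\leq 11-s^+ .
\end{equation}
Each step below is proved for every $4$-vertex before we move to the next.

\medskip
\textbf{Step 1:} $s^-\leq 9$ and $s^+\leq 9$.

By symmetry, suppose $s^-\geq 10$. By~\eqref{eq:T} and Lemma~\ref{lem:thin}, $H^-$ has no thin vertex, so $c$ and $d$ have degree at least $6$. Since $s^+\leq 11$, they are adjacent $6$-vertices and $s^+=11$. Hence $H^+$ has no thin vertex either, and $\deg a,\deg b\geq 6$. Both $c$ and $d$ have in-degree and out-degree $2$ in $H^-$. In particular, $bc$ and $ad$ are not edges.

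We may assume $c\to d$. Then the out-neighbors of $c$ are $a$, $d$, and a vertex $x\notin\{v,b\}$. The vertex $x$ has at least four neighbors in $H^+$ and is adjacent to $c$, so it has at least four in $G-\{a,d\}$. Deleting $a,d,x$ therefore gains $-3-3-5$. Now $c$ is a sink of degree $3$, and bypassing it gains $7$. Then $v$ has degree $1$, and bypassing it gains $5$. The total is positive, a contradiction.

\medskip
\textbf{Step 2:} $ab$ and $cd$ are edges, and $s^-=s^+=9$.

Suppose first that $c$ and $d$ are adjacent, say $c\to d$. By Lemma~\ref{lem:two}, $c$ has out-degree at least $3$, so $\deg c\geq 5$. If $\deg d=4$, then the in-neighbors of $d$ are $v,c$, and the same lemma shows that $c$ also has in-degree at least $3$. With Step 1 this gives
\begin{equation}\label{eq:adj}
(\deg c,\deg d)\in\{(5,5),(6,4)\},
\end{equation}
and in particular $s^+=9$. The symmetric statement holds for $a,b$. Thus $s^-,s^+\geq 8$ in all cases.

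If $s^+=8$, then $c$ and $d$ are nonadjacent $4$-vertices. Bypassing both in $H^-$ shows $\sigma(H^-)\geq 4$, contrary to~\eqref{eq:T}. So $s^+=9$, and by symmetry $s^-=9$. By~\eqref{eq:T}, $\sigma(H^-)\leq 2$. If $c$ and $d$ were not adjacent, their degrees would be $4$ and $5$, and Lemma~\ref{lem:three} would give $\sigma(H^-)\geq 3$. Hence $cd$ is an edge, and by symmetry so is $ab$.

\medskip
\textbf{Step 3:} $a,b,c,d$ are $5$-vertices.

Otherwise, by~\eqref{eq:adj} and symmetry, we may assume that $c\to d$, $\deg c=6$, and $\deg d=4$. Let $w$ be the out-neighbor of $d$ other than $b$. If $w=a$, then $d$ has degree $1$ in $H^-$ and $\sigma(H^-)\geq 5$, which is impossible. So $w\neq a$, and $a$ is not adjacent to $d$. The arc $d\to w$ lies in a directed triangle, which forces $w\to c$. By Step 2 applied to $d$, the vertices $b$ and $w$ are adjacent.

Delete $b$ and $c$, bypass $v$, and then bypass $d$. If $w\to a$ is not an arc, this gains $s(b,c)-18+5+5\geq 1$. So $w\to a$, and the sequence gains $s(b,c)-18+5+2$. Now $b$ and $c$ are both adjacent to all vertices of the cycle $avdw$, so by planarity they are not adjacent to each other. The gain is therefore $\deg b-5$, which forces $\deg b=4$.

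The neighbors of $b$ are thus $a,v,d,w$. By Step 2, the two in-neighbors of $b$ are adjacent. One of them is $d$, so $a$ is an out-neighbor of $b$ and the in-neighbors are $d,w$. Neither $a\to d$ nor $a\to w$ is an arc. Hence $b\to a$ lies in no directed triangle, contrary to Lemma~\ref{lem:two}.

\medskip
\textbf{Step 4:} the final contradiction.

At most one of $bc$ and $ad$ is an edge, since $G$ contains no $K_5$. If exactly one is, then $c$ and $d$ have degrees $2$ and $3$ in $H^-$, in some order, and Lemma~\ref{lem:three} gives $\sigma(H^-)\geq 3$. So neither is an edge.

We may assume $c\to d$. By Lemma~\ref{lem:two}, $c$ has exactly two in-neighbors $v$ and $c'$. Here $c'\notin\{a,b,d\}$, so $c'$ is not adjacent to $v$. Applying (T) to $c,v,c'$ gains $\deg c'-7$ and yields $H=G-\{c,v,c'\}$. Both $a$ and $d$ have degree at most $3$ in $H$. By Lemma~\ref{lem:thin} we get $\deg c'=4$.

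By Step 2, there is a $4$-cycle through the four neighbors of $c'$. So $c$ and $c'$ have at least two common neighbors. The vertex $c$ has only one neighbor outside $\{v,c',a,d\}$, and hence $c'$ is adjacent to $a$ or to $d$. That vertex has degree at most $2$ in $H$. As $a$ and $d$ are not adjacent, Lemma~\ref{lem:three} gives $\sigma(H)\geq 3$. Therefore $\sigma(G)\geq 0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:five}
Proposition~\ref{prop}(ii) holds.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:digon} and~\ref{lem:four}, $G$ has minimum degree at least $5$. Call a vertex $x$ \emph{lean} if it has exactly two in-neighbors or exactly two out-neighbors, and let $S(x)$ be the set of these two neighbors. Every $5$-vertex is lean. Applying (T) to a lean vertex $x$ gains $5+9-16=-2$. So by Lemma~\ref{lem:thin}, the graph $H_x=G-x-S(x)$ has no thin vertex. In particular, for lean vertices $x$ and $y$,
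\begin{equation}\label{eq:sym}
x\in S(y)\quad\text{implies}\quad y\in S(x),
\end{equation}
since otherwise $y$ would be thin in $H_x$.

Let $v$ be a $5$-vertex. By symmetry, $S(v)=\{a,b\}$ consists of its in-neighbors. By (T) we have $s(a,b)\leq 10$, so we may assume $\deg a=5$. By~\eqref{eq:sym}, $S(a)=\{v,e\}$ for some vertex $e$, and these are the out-neighbors of $a$.

We claim that $e=b$. Suppose not, so that $e$ is a vertex of $H_v$. It has in-degree at least $3$, since it is not thin in $H_v$. It has out-degree at least $3$, since otherwise~\eqref{eq:sym} would make $a$ an out-neighbor of $e$. Applying (T) to $a$ gives $s(v,e)\leq 10$. Hence $\deg e=6$ and $e$ is adjacent to $v$, which means $v\to e$. So $e$ has in-degree $3$ and loses the two in-neighbors $a,v$ in $H_v$. Then $e$ is thin in $H_v$, a contradiction.

Thus $S(a)=\{v,b\}$ and $S(v)=\{a,b\}$. The vertex $b$ is not lean, since by~\eqref{eq:sym} the set $S(b)$ would contain both its in-neighbor $a$ and its out-neighbor $v$. As $s(a,b)\leq 10$, we get $\deg b=6$.

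So for every $5$-vertex $x$, the set $S(x)$ contains exactly one $5$-vertex, and by~\eqref{eq:sym} this defines the required pairs. The three arcs on $\{a,b,v\}$ lie in directed triangles by Lemma~\ref{lem:two}. A common neighbor of $a$ and $v$ other than $b$ is not thin in $H_v$, so it has degree at least $6$.
\end{proof}

This completes the proofs of Proposition~\ref{prop} and of Theorems~\ref{thm:digon} and~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:tw}}

Start with a clique $Q$ on $k+1$ vertices. For each $w\in Q$, choose a set $P_w\subseteq Q-w$ of size $k-1$. Add a new vertex $x_w$ adjacent to $w$, and a set $T_w$ of $k-1$ new vertices, each adjacent to all of $P_w\cup\{x_w\}$. Let $G$ be the resulting graph.

The sets $P_w\cup\{x_w\}$ and $T_w\cup\{w\}$ are the two sides of a copy of $K_{k,k}$. This copy is $k$-connected and shares $k$ vertices with $Q$, so $G$ is $k$-connected. For a tree decomposition, attach to the bag $Q$ the bag $P_w\cup\{w,x_w\}$ for each $w$, and attach to the latter the bags $P_w\cup\{x_w,t\}$ for $t\in T_w$. Hence $G$ has treewidth $k$.

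Let $\mathcal I$ be independent, and suppose that $G-\mathcal I$ has treewidth at most $k-1$ and minimum degree at least $k-1$. Then $\mathcal I$ contains a vertex $w\in Q$, and so it avoids $P_w\cup\{x_w\}$. The vertex $x_w$ has degree $k$ and already loses the neighbor $w$, so $\mathcal I$ avoids $T_w$ as well. Since $k\geq 3$, there are distinct $t,t'\in T_w$. The vertices of $P_w$, the vertex $t$, and the edge $x_wt'$ form a $K_{k+1}$-minor of $G-\mathcal I$, a contradiction.\qed

\section{Tightness of Theorem~\ref{thm:digon}}\label{sec:tight}

The following family is modelled on the construction of~\cite{KVW17}.

\begin{lemma}\label{lem:tight}
For every $r\geq 1$ there is a planar digraph on $2r$ vertices attaining equality in Theorem~\ref{thm:digon}. There is also an oriented planar graph with $n=2r+1$, $m=5r-2$, and $\fvs=r=\lfloor(4n+m)/13\rfloor$.
\end{lemma}

\begin{proof}
Take disjoint pairs $P_i=\{x_i,y_i\}$ for $1\leq i\leq r$, and let $P_1$ be a digon. For $i\geq 2$, add the arc $x_i\to y_i$ and the arcs $y_i\to u\to x_i$ for both $u\in P_{i-1}$. The underlying graph is obtained by gluing copies of $K_4$ along edges, so it is planar. It has $5r-4$ edges, and hence $4n+m+4\delta=13r$.

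A feedback vertex set meets $P_1$, and if it misses $P_i$, then it contains all of $P_{i-1}$. So it has at least $r$ vertices, and equality holds in Theorem~\ref{thm:digon}. Subdividing one arc of the digon does not change $\fvs$ and gives the oriented example.
\end{proof}

\section{Conclusion}

Suppose that $\fvs\leq\alpha n+\beta m$ holds for all oriented planar graphs. Then Lemma~\ref{lem:tight} gives $2\alpha+5\beta\geq 1$. Dreyer's inequality and Theorem~\ref{thm:digon} both meet this constraint with equality. They answer the cases $\lambda=2$ and $\lambda=4$ of the following question.

\begin{question}
Does every oriented planar graph with $n$ vertices and $m$ arcs satisfy
\[
\fvs\leq\frac{\lambda n+m}{2\lambda+5}
\]
for every $\lambda\geq 2$?
\end{question}

A positive answer for arbitrarily large $\lambda$ would answer Question~\ref{q:Alb} positively. The case $\lambda=11$ would give acyclic sets of size $13n/27$. This is more than induced forests can guarantee, since there are planar graphs with no induced forest on more than $25n/52$ vertices~\cite{CGJ26}.

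\end{document}
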